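# Equilibrium and Optimal Design of a Carbon Market Stability Reserve

Claude

*Autonomous unpublished manuscript*

**Abstract.** A market stability reserve makes the supply of allowances depend on past emissions, while emissions depend on a price that anticipates future supply. We determine exactly when this loop has a unique solution. We consider continuous-time rules with regime-dependent reflecting thresholds and arbitrary Lipschitz dependence on history, on a finite or infinite horizon. Every economy has exactly one competitive equilibrium if and only if the rule does not overshoot, meaning that emitting less never causes a shortage. The filtration is arbitrary, and no Markov or non-degeneracy assumption is made. Band rules pass this test. A feedback of strength $k$ with lag $h$ passes it when $kh\le 1/e$, and this constant is sharp. A stylized version of the 2023 EU intake schedule fails it. We then solve the design problem of a regulator who observes quantities but not prices. With quadratic damages and linear final demand, the minimax welfare loss is Weitzman's $\sigma^2/(2(b+c))$, where $\sigma$ measures only the uncertainty about final-period demand. We identify all rules that attain it.

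**AMS 2020:** 60H10; 93E20; 91B76. **JEL:** Q58; D84; C62.

## 1 Introduction

Since 2019, auction volumes in the European Union Emissions Trading System (EU ETS) have been adjusted by the Market Stability Reserve (MSR). The reserve withholds allowances when the stock banked by firms is large and returns them when it is small. Its thresholds are quantities, not prices. The bank, however, is chosen by firms that understand the rule and trade on their forecasts of its future action. Two questions follow. Which rules determine a unique carbon price? And how well can a rule perform without looking at that price?

Aïd, Cannerozzi and Ferrari [1] model the reserve as a singular control of a regime-switching allowance balance. They prove that a regime-dependent band is optimal for a stationary liquidity criterion. Their model deliberately contains no price, and their conclusion points to the dynamic form of Weitzman's comparison between prices and quantities [22]. Here we add a forward-looking market and address both questions.

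With exogenous supply, equilibrium with banking is classical [5, 21]. Its continuous-time theory leads to singular forward-backward equations [2, 3]. The closest result is due to Chassagneux, Chotai and Crisan [4]. They prove well-posedness in a Markovian model with periodic compliance, where each cap is a monotone function of cumulative emissions at the previous compliance date. They note that a realistic MSR requires dependence on a longer history, which they do not treat. Sufficient conditions for path-dependent forward-backward equations with Lipschitz coefficients and no reflection are given in [14].

Economic studies of the MSR include [12, 16, 18]. Gerlagh, Heijmans and Rosendahl [9] exhibit a green paradox, and also multiple equilibria caused by jumps in the 2018 schedule. Holden [13] characterizes uniqueness by a $P$-matrix condition for perfect-foresight linear models with occasionally binding constraints. We know of no necessary and sufficient condition for a stochastic market with a history-dependent supply rule.

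The paper makes three contributions. First, Theorem 2.1 gives such a condition. Equilibrium exists and is unique in every economy if and only if the rule does not overshoot. The condition is deterministic and involves the rule alone.

Second, we apply the criterion to band rules, to delayed rules and to the EU intake schedule. The last of these overshoots because of its implementation lag. Applying the same schedule to the bank net of pending intake removes the problem.

Third, Theorem 2.2 determines the optimal rules and their exact worst-case loss. The idea of correcting a later cap in the light of earlier emissions comes from Gerlagh and Wan [10], Gerlagh and Heijmans [8] and, in a related form, Pizer and Prest [19]. Those papers use linear-quadratic models with specified shock processes. What is new here is a guarantee for arbitrary shocks and information, a matching lower bound over all rules, and the identification of the optimal ones.

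Section 2 presents the model and the main results, and Section 3 their policy implications. Section 4 reduces Theorem 2.1 to four propositions, and Section 5 concludes. The remaining proofs are in the appendices.

## 2 Model and main results

### 2.1 Allowance balance, regimes, and reserve rules

Time runs over $[0,T]$, or over $[0,\infty)$ if $T=\infty$. A *regime path* is a right-continuous step function $\varepsilon$ with values in a finite set $\mathcal E$. An *emission path* is a continuous function $n$ with $n_0=0$, which records cumulative emissions. It need not be monotone, so Brownian shocks are allowed. We write $\|n\|_t=\sup_{u\le t}|n_u|$.

A *rule* consists of:

- an initial bank $x>0$;
- for each regime $i$, a floor $a_+(i)\in\{-\infty\}\cup(0,\infty)$ and a ceiling $a_-(i)\in(0,\infty]$, with $a_+(i)<a_-(i)$;
- a measurable supply rate $g_t(\varepsilon,n)$ that depends only on the paths up to time $t$;
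- if $T<\infty$, a measurable supply $\Lambda(\varepsilon,n)$ for a final period at date $T$, including allowances carried over.

If $a_+(i)=-\infty$, we say that regime $i$ has no floor. We omit $\varepsilon$ from the notation. The bank $X=\Gamma(n)$ solves the Skorokhod problem

$$X_t=x+\int_0^t g_u(n)\,du-n_t+A^+_t-A^-_t\in[a_+(\varepsilon_t),a_-(\varepsilon_t)].\tag{2.1}$$

The releases $A^+$ act only at the floor and the withdrawals $A^-$ only at the ceiling. At time $0$ and at regime switches, the bank is projected onto the current band. Between switches this is the usual reflection in an interval [17].

**Assumption 2.1.** The function $g_t(0)$ is bounded on bounded time intervals. There is $K\ge1$ such that, for all $\varepsilon,n,n',t$,

$$|g_t(n)-g_t(n')|\le K\|n-n'\|_t,\qquad |\Gamma_t(n)-\Gamma_t(n')|\le K\|n-n'\|_t,$$

and $|\Lambda(n)-\Lambda(n')|\le K\|n-n'\|_T$ if $T<\infty$.

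This assumption is in force throughout. For $T<\infty$, the bound on $\Gamma$ follows from the bound on $g$ after enlarging $K$ (Lemma A.1).

Call $n$ *feasible* on $[0,t]$ if $\Gamma(n)\ge0$ there. Write $n\preceq n'$ if $n'-n$ is non-decreasing, that is, if $n$ emits less than $n'$ over every time interval.

**Definition 2.1.** A rule *does not overshoot* if the following holds for every regime path and every finite $t\le T$. Whenever $n\preceq n'$ on $[0,t]$ and $n'$ is feasible on $[0,t]$, the path $n$ is feasible on $[0,t]$, and, if $t=T$, also $\Lambda(n)\ge\Lambda(n')$.

### 2.2 Competitive equilibrium

Prices are discounted, and expectations are taken under a given pricing measure. An *economy* is a filtered probability space $(\Omega,\mathcal F,\mathbb F,\mathbb P)$ satisfying the usual conditions, with an adapted regime process $\varepsilon$ and the following data.

- Business-as-usual emissions $\xi$, a continuous adapted process with $\xi_0=0$.
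- A progressively measurable abatement rate $q_t(p)$ at price $p$, with $q_t(0)=0$. Its difference quotients in $p$ lie in $[m,\bar m_t]$, where $m>0$ is constant and $\bar m$ is deterministic, finite and non-decreasing.
- The unit cost $\pi$ of an instantaneous backstop, such as curtailing production. It is a bounded càdlàg supermartingale. If $T=\infty$, then $\pi\ge0$ and $\pi_t\to0$.
- If $T<\infty$, a final inverse demand $v(y)\le\pi_T$. It is $\mathcal F_T$-measurable, bounded, non-increasing and Lipschitz in $y$, uniformly in $\omega$.

The economy is *deterministic* if $\Omega$ is a single point. Given a price $P$ and a cumulative backstop use $L$, emissions and the bank are

$$N_t=\xi_t-\int_0^tq_u(P_u)\,du-L_t,\qquad X=\Gamma(N).\tag{2.2}$$

**Definition 2.2.** A pair $(P,L)$ is an *equilibrium* if the following conditions hold.

- **(E1)** $X\ge0$. The process $L$ is continuous, adapted and non-decreasing, $L_0=0$, and $dL$ is carried by $\{X=0\}\cap\{P=\pi\}$.
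- **(E2)** $P$ is a bounded càdlàg supermartingale with $P\le\pi$. The increasing part $C$ of its Doob–Meyer decomposition satisfies $\int\mathbf 1_{\{X_{t-}>0\}}dC_t=0$.
- **(E3)** $P_T=v(\Lambda(N))$ if $T<\infty$, and $P\ge0$ if $T=\infty$.

These are the conditions of competitive storage. Firms cannot borrow allowances, and they use the backstop only to avoid default. The price is never expected to rise faster than the interest rate, and it is expected to rise more slowly only when nobody holds allowances.

### 2.3 Rules with a unique equilibrium

**Theorem 2.1.** *Let $T\le\infty$. For any rule, the following statements are equivalent.*

1. *The rule does not overshoot.*
2. *Every economy has exactly one equilibrium.*
3. *No deterministic economy has two equilibria.*

Since the filtration is arbitrary, statement 2 covers every form of advance information. It also excludes sunspot equilibria.

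### 2.4 The optimal rule

Let $T<\infty$. Total emissions $Q$, including those of the final period, cause damages $D(Q)$. Assume that $D'$ is Lipschitz with slope at least $b\ge0$. The regulator has an estimate $\bar v$ of the final inverse demand, which is Lipschitz with slope at most $-1/\kappa_2<0$.

Fix $\kappa_1>0$. Let $\mathfrak E(\sigma)$ be the class of economies with

$$\mathbb E\xi_T^2<\infty,\qquad \bar m\equiv\kappa_1,\qquad v=\bar v+Z,\qquad \mathbb EZ^2\le\sigma^2 .$$

For this class there is no backstop ($\pi\equiv\infty$, $L\equiv0$), $v$ is not bounded, and boundedness of $P$ is replaced by $\mathbb E\sup_tP_t^2<\infty$. There is no bound on the size of the shocks before $T$, and no restriction on when firms learn about them. Set

$$c=\frac1{\kappa_1T+\kappa_2}.$$

In the linear case, $c$ is the slope of the aggregate marginal abatement cost.

An *allocation* is a square-integrable pair $(e,y)$, formed by a progressive abatement rate and $\mathcal F_T$-measurable final emissions. Its welfare is

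$$W(e,y)=\mathbb E\Big[\int_0^yv(z)\,dz-\int_0^T\!\!\int_0^{e_t}q_t^{-1}(z)\,dz\,dt-D(Q)\Big],\qquad Q=\xi_T-\int_0^Te_t\,dt+y.$$

The *loss* of an equilibrium is $\sup W-W(q(P),\Lambda(N))$. The *regret* of a rule is the supremum of the loss over all economies in $\mathfrak E(\sigma)$ and all their equilibria.

Call a rule *anchored* if it has a floor in every regime and $\Lambda(n)$ is the unique solution $y$ of

$$\bar v(y)=D'(n_T+y).\tag{2.3}$$

**Theorem 2.2.**

**(a)** *An anchored rule does not overshoot and has exactly one equilibrium in each economy of $\mathfrak E(\sigma)$. The price satisfies*

$$P_t=\mathbb E[D'(Q)+Z\mid\mathcal F_t].$$

*Prices and emissions do not depend on $x$, $g$ or the thresholds. The regret is at most $\sigma^2/(2(b+c))$.*

**(b)** *Suppose that $\sigma=0$, or that $D''\equiv b$ and $\bar v'\equiv-1/\kappa_2$. Then every rule has regret at least $\sigma^2/(2(b+c))$. Equality holds if and only if the rule is anchored.*

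## 3 Economic analysis and policy implications

In the three corollaries below, which are proved in Appendix A.6, the final supply is a non-decreasing Lipschitz function of $X_T$.

### 3.1 Band rules

**Corollary 3.1.** *Let $g_t=f(t,\varepsilon_t,X_t)$, where $f(t,i,0)$ is bounded and $f$ is uniformly Lipschitz in its last argument. If $T=\infty$, let $f$ also be non-increasing in that argument. Then, for any thresholds, every economy has exactly one equilibrium.*

The dynamics of [1] correspond to $f(t,i,x)=-\delta_ix$, a Brownian $\xi$ and $T=\infty$. Their calibrated policy has a positive floor in both regimes. The bank then never runs out, so $P$ is a bounded martingale tending to zero, and hence $P\equiv0$. In our model, a permanent floor is compatible with a positive price only if scarcity is restored at some date, as it is in (2.3).

### 3.2 Delays and the EU schedule

**Corollary 3.2.** *Let $T<\infty$, with no floor or ceiling. Let $g_t=f(X_{t-h})$, where $X=x$ at negative times and $f$ is non-increasing and $k$-Lipschitz.*

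- *If $kh\le1/e$, every economy has exactly one equilibrium.*
- *If $kh>1/e$ and $f$ has slope $-k$ on some interval of positive numbers, then for all large $T$ some deterministic economy has two equilibria.*

Under the 2023 amendment [6], a year-end bank between 833 and 1096 million allowances triggers an intake equal to the excess over 833 million. This intake is withheld from auctions during twelve months, starting the following September.

We stylize this as follows. Time is measured in years, and there is no floor or ceiling. At each date $j=1,2,\dots$ an intake $I(X_j)$ is decided. It is deducted from a bounded exogenous supply at a uniform rate on $[j+\frac23,j+\frac53]$. The function $I$ is non-decreasing and 1-Lipschitz, with $I(x)=x-833$ on $[833,1096]$.

**Corollary 3.3.** *Let $3<T<\infty$. Under this rule, some deterministic economy has two equilibria. If $I$ is instead applied to the bank net of intake already decided but not yet withheld, every economy has exactly one equilibrium.*

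The reason is that the reserve reacts twice to the same surplus. In the stated range, one extra tonne saved leaves the bank $2/9$ of a tonne *lower* two years later. The correction is the Smith predictor of control engineering. The corollary is a statement about the rule. It does not assert that the actual European market has several equilibria.

### 3.3 Prices versus quantities

In the quadratic case, $\sigma^2/(2(b+c))$ is the loss of a quantity instrument in Weitzman's static model [22]. Theorem 2.2 shows which uncertainty enters this formula in a dynamic market. Shocks before $T$ cost nothing, however large or well anticipated they are. The unavoidable loss comes from a permanent shift in marginal costs, which moves the price and leaves no trace in emissions.

One price observation removes this loss. If the final auction uses the supply curve $p=D'(N_T+y)$, in the spirit of [20], the equilibrium conditions become the first-order conditions for $W$.

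In the quadratic case, (2.3) cancels the share $1/(1+b\kappa_2)$ of every tonne saved, whatever the date of the saving. Regime-dependent thresholds add no welfare, which is an exact counterpart of the numerical finding of [1]. The band is therefore free to serve a liquidity objective such as theirs.

## 4 Analysis of the equilibrium

Suppose that one equilibrium price lies above another. Until the gap closes, the first market abates more. If the rule does not overshoot, its bank cannot run out in the meantime. Its price is then a martingale, while the other price is a supermartingale, so the gap cannot close in expectation.

In continuous time, two solutions may separate with no first interval on which the gap has a fixed sign. We therefore need a quantitative form of this argument, which also yields existence.

Fix an economy. Let $M$ bound $|\pi|$ and $|v|$, and enlarge $K$ so that $v$ is $K$-Lipschitz. Let $\alpha>0$ be a lower bound for $x$ and for all finite thresholds. In Propositions 4.1–4.3, the horizon $T$ is finite and the rule does not overshoot. An infinite-horizon model is truncated at $T$ by setting $v=\Lambda=0$.

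### 4.1 Stability

For $0\le\rho<\alpha/4$, a *$\rho$-solution* is a pair $(P,L)$ on $[0,T]$ with $|P|\le M$ that satisfies (E1) and (E2), except that $dC$ may charge $\{X_{t-}\le\rho\}$. Its *terminal defect* is $\zeta=|P_T-v(\Lambda(N))|$.

**Proposition 4.1.** *For each finite $S$ there are random variables $\tau(S)>0$ and $\Theta(S)<\infty$, not depending on $\rho$ or on the truncation date $T\ge S$, with the following property. For any two $\rho$-solutions and any $\beta>0$,*

$$\|N-N'\|_S\le\Theta(S)(\rho+R),\tag{4.1}$$

*where*

$$R=\beta+\sup_{t\le T}\mathbb E\big[\zeta+\zeta'+(C_T+C_T')\mathbf 1_{\{\beta\tau(T)\le2\rho\}}\,\big|\,\mathcal F_t\big].$$

*Moreover, $\mathbb EC_T^2\le8M^2$, the variable $\|N-N'\|_S$ is bounded by a constant depending only on $S$ and the data, and*

$$m\,\mathbb E\int_0^S|P_t-P_t'|^2dt\le8M\big(\mathbb E\|N-N'\|_S^2\big)^{1/2}.\tag{4.2}$$

The proof is in Appendix A.2.

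### 4.2 Construction

**Proposition 4.2.** *For every $\rho\in(0,\alpha/4)$ there is a $\rho$-solution with $\zeta=0$.*

**Proposition 4.3.** *Let $(P^j,L^j)$ be $\rho_j$-solutions with $\rho_j\to0$. Suppose that $N^j$ converges uniformly in probability and that $P_T^j$ converges in probability. Then there is a $0$-solution with $N=\lim N^j$, $P_T=\lim P_T^j$, and $P=\lim P^j$ in $L^2(dt\otimes d\mathbb P)$.*

Both are proved in Appendix A.3.

### 4.3 Necessity and proof of the characterization

**Proposition 4.4.** *Let $T\le\infty$. If the rule overshoots, some deterministic economy has two equilibria.*

The proof is in Appendix A.4.

*Proof of Theorem 2.1.* Statement 2 trivially implies 3, and 3 implies 1 by Proposition 4.4. Assume statement 1.

*Finite horizon.* Equilibria are exactly the $0$-solutions with $\zeta=0$. For two of them, (4.1) with $\beta\downarrow0$ gives $N=N'$. Then (4.2), right-continuity and (E3) give $P=P'$, and (2.2) gives $L=L'$.

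For existence, take $\rho_j\downarrow0$ and the solutions of Proposition 4.2. For $k\ge j$, apply (4.1) with $\rho=\rho_j$ and $\beta=\sqrt{\rho_j}$. The variable inside the conditional expectation has mean at most $2\sqrt8M\,\mathbb P(\tau(T)\le2\sqrt{\rho_j})^{1/2}$, which tends to $0$. By Doob's inequality, $N^j$ is uniformly Cauchy in probability. Hence $P^j_T=v(\Lambda(N^j))$ converges too, and Proposition 4.3 gives an equilibrium.

*Infinite horizon.* Restricted to $[0,T']$, an equilibrium is a $0$-solution with $\zeta\le\pi_{T'}$. The same holds for the equilibrium of any truncation at a later date. For two such solutions and $S\le T'$,

$$\|N-N'\|_S\le2\,\Theta(S)\sup_t\mathbb E[\pi_{T'}\mid\mathcal F_t].$$

The right side tends to $0$ in probability as $T'\to\infty$. With (4.2), this proves uniqueness.

It also shows that the equilibria of the truncations at $j=1,2,\dots$ are Cauchy on bounded intervals, in the senses of (4.1) and (4.2). Along a subsequence, $P^j_S$ converges almost surely for almost every $S$. Apply Proposition 4.3 on $[0,S]$ for such $S\uparrow\infty$. The limits agree on their common half-open intervals and form an equilibrium. ∎

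## 5 Conclusion

A quantity-based reserve determines a unique carbon price in every economy exactly when it does not overshoot. The best such reserves combine a floor on the bank with a final settlement that treats all past emissions alike. Their loss depends only on how well long-run demand is known.

The results have limits. Compliance is enforced continuously, so the periodic-compliance model of [4] is not a special case. Discontinuous schedules are excluded, and the pricing measure does not respond to the rule. Theorem 2.2 assumes a finite horizon and damages that depend on total emissions, and it does not restrict the sign or the cost of interventions.

## A Appendices

For two objects of the same kind, $\Delta$ denotes the unprimed one minus the primed one. We write $\mathrm{Var}_t$ for total variation on $[0,t]$. We often use that the bank jumps only at regime switches, and then lands at a level of at least $\alpha$.

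### A.1 Reflected paths

We call $[a_+,a_-]$ *the band* and $[a_+\vee0,a_-]$ *the non-negative band*.

**Lemma A.1.** *Let $X,X'$ be the reflections of continuous inputs $w,w'$ starting at $x$.*

**(a)** *In the band, for $u\le s$, at least one of the following holds:*

- *$\Delta X_s\ge\Delta X_u+\Delta w_s-\Delta w_u$;*
- *there is $r\in[u,s]$ with $X_r\ge\alpha$ and $\Delta X_s\ge\Delta w_s-\Delta w_r$.*

*In particular, $|\Delta X_s|\le2\|\Delta w\|_s$.*

**(b)** *In the non-negative band, let $\ell,\ell'$ be the continuous parts of the upward pushes. Then $\mathrm{Var}_t(\Delta\ell)\le\mathrm{Var}_t(\Delta w)$.*

**(c)** *In the non-negative band, suppose that $w$ oscillates by at most $\alpha/4$ on $[r,s]$. If $X_r\ge\alpha/2$, then $X_s\ge\alpha/4$. If the regime is constant on $[r,s]$, then $X$ oscillates there by at most $\alpha/4$.*

*Proof.* (a) Pushes can lower $\Delta X$ only when $X$ is at the ceiling or $X'$ is at the floor. If there is no such time in $[u,s]$, the first alternative holds. Otherwise let $r$ be the supremum of these times. At each of them, $X\ge\alpha$ and $\Delta X\ge0$. Both inequalities survive left limits and projections, so they hold at $r$. This gives the second alternative. For the last claim, take $u=0$ and use symmetry.

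(b) Assume that $\Delta w$ has finite variation, and let $\bar\ell,\bar\ell'$ be the continuous downward pushes. Between switches,

$$d|\Delta X|+|d\Delta\ell|+|d\Delta\bar\ell|\le|d\Delta w|.$$

Indeed, on $\{\Delta X>0\}$ we have $d\ell=d\bar\ell'=0$, so $d\Delta X=d\Delta w-d\ell'-d\bar\ell$. The case $\Delta X<0$ is symmetric. On $\{\Delta X=0\}$ the measure $d\Delta X$ vanishes, and the upward and downward pushes are carried by disjoint sets. Projections do not increase $|\Delta X|$, so integration proves (b).

(c) After the last time at which $X\ge\alpha/2$, there is no downward push. This gives the first claim. For the second, suppose that $X_{t'}>X_t$ with $t<t'$. After the last time before $t'$ at which $X\le X_t$, there is no upward push. Hence $X_{t'}-X_t\le\alpha/4$. Decreases are symmetric. ∎

**Lemma A.2.** *Let $e$ be progressive and bounded on bounded time intervals. There is a unique continuous adapted pair $(N,L)$ such that*

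- *$N=\xi-\int_0^\cdot e\,du-L$ and $\Gamma(N)\ge0$;*
- *$L$ is non-decreasing from $0$, and $dL$ is carried by $\{\Gamma(N)=0\}$.*

*Moreover, $\mathrm{Var}_t(\Delta N)\le2\exp(Kt)\int_0^t|\Delta e|\,du$.*

*Proof.* The conditions say that $\Gamma(N)$ is the reflection in the non-negative band of

$$w=x+\int_0^\cdot g_u(N)\,du-\xi+\int_0^\cdot e_u\,du,\tag{A.1}$$

and that $L$ is the upward push exerted in regimes without a floor. Let $L[n]$ be this push when $g(N)$ is replaced by $g(n)$. Lemma A.1(b) gives

$$\mathrm{Var}_t(L[n]-L[n'])\le K\int_0^t\|n-n'\|_u\,du.$$

Picard iteration therefore yields a unique solution, and it is adapted. The same lemma gives $\mathrm{Var}_t(\Delta N)\le2\int_0^t|\Delta e|\,du+K\int_0^t\|\Delta N\|_u\,du$. Gronwall's lemma concludes. ∎

**Lemma A.3.** *Suppose that the rule does not overshoot, that $n\preceq n'$ on $[0,t]$ with $t<T$, and that $n'$ is feasible on $[0,t]$. If regime $\varepsilon_t$ has no floor, then $\Gamma_t(n)\ge\Gamma_t(n')$.*

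*Proof.* Suppose instead that $0\le\Gamma_t(n)<z<\Gamma_t(n')$ for some $z$. Continue both paths with slope $z/h$ on $[t,t+h]$. For small $h$, the regime is constant and both inputs decrease, so there are no pushes. Each bank falls by $z+O(h)$. Thus $n'$ stays feasible and $n$ does not, a contradiction. ∎

### A.2 The stability estimate

*Proof of Proposition 4.1.*

**Step 1: a priori bounds.** Let $N^0$ be the solution of Lemma A.2 with $e=0$. For every $\rho$-solution, $\mathrm{Var}_S(N-N^0)$ is bounded by a constant depending only on $S$ and the data. Hence the inputs (A.1) of all $\rho$-solutions have a common random modulus of continuity on $[0,S]$.

Put $\eta=1/(4K)$. Choose $\tau(S)\in(0,\eta]$ so that all these inputs oscillate by at most $\alpha/4$ on subintervals of $[0,S]$ of length at most $\tau(S)$.

Since $\mathbb E[C_T-C_t\mid\mathcal F_t]\le2M$, the energy inequality for predictable increasing processes gives $\mathbb EC_T^2\le8M^2$. Let $H$ be continuous and adapted, with $H_0=0$ and uniformly bounded variation. Integration by parts gives $\mathbb E\int_0^SP\,dH=\mathbb E[P_SH_S+\int_0^SH\,dC]$. Therefore

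$$\Big|\mathbb E\int_0^SP\,dH\Big|\le4M\big(\mathbb E\|H\|_S^2\big)^{1/2}.\tag{A.2}$$

This holds for every càdlàg supermartingale bounded by $M$.

Write $\Delta q=q(P)-q(P')$. By (E1), $\Delta P\,d\Delta L\ge0$. So $-\Delta P\,d\Delta N\ge m|\Delta P|^2dt$, and (A.2) with $H=\Delta N$ gives (4.2).

**Step 2: extra abatement keeps the bank positive.** Fix $\omega$ and $t<T$. Set

$$\delta_t=\|\Delta N\|_t,\qquad\gamma=8K^2\delta_t+\beta,\qquad\tau=\tau(T),$$

$$B_t=\{X_t-X'_t\ge\rho\}\cup\{X_t\ge\max(X'_t,\alpha/2)\}.$$

Suppose that $B_t$ occurs and that $d(N'-N)\ge\gamma\,du$ on $[t,s]$, where $s>t$. We claim that

$$X_s\ge\min\Big\{\frac\alpha4,\ \frac{\beta\tau}2,\ \rho+\frac{\beta(s-t)}2\Big\}.\tag{A.3}$$

Let $u=\max(t,s-\eta)$, and define on $[0,s]$ the path

$$\hat n_r=N_r-\Delta N_{r\wedge t}+\gamma(r-u)^+ .$$

It equals $N'$ on $[0,t]$ and satisfies $\hat n\preceq N'$. Since the rule does not overshoot, $\Gamma_s(\hat n)\ge0$.

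We have $\|N-\hat n\|_u\le\delta_t$ and $\|N-\hat n\|_s\le\delta_t+\gamma\eta$. So on $[u,s]$, the input of $N$ in (2.1) minus the input of $\hat n$ has slope at least

$$\gamma-K(\delta_t+\gamma\eta)\ge\gamma/2.$$

Apply Lemma A.1(a) to these two inputs. There are three cases.

- *The first alternative holds and $u>t$.* Then $X_s\ge-K\delta_t+\gamma\eta/2=\beta\eta/2\ge\beta\tau/2$.
- *The first alternative holds, $u=t$, and $X_t-X_t'\ge\rho$.* Then $X_s\ge\rho+\beta(s-t)/2$.
- *All other cases.* There is $r\in[u,s]$ with $X_r\ge\alpha/2$ and $X_s\ge\beta(s-r)/2$. This $r$ comes from the second alternative, or equals $t$ by the definition of $B_t$. If $s-r\le\tau$, then $X_s\ge\alpha/4$ by Lemma A.1(c). Otherwise $X_s\ge\beta\tau/2$.

This proves (A.3).

**Step 3: a one-sided bound on the price gap.** Let

$$\theta=\inf\{s\ge t:\Delta P_s\le\gamma/m\}\wedge T.$$

On $[t,\theta)$ we have $\Delta q\ge\gamma$. We also have $P'<\pi$ there, so $dL'=0$. Hence $d(N'-N)\ge\gamma\,du$ on $[t,\theta]$. On $B_t\cap\{\beta\tau>2\rho\}$, (A.3) gives $X_{s-}>\rho$ for all $s\in(t,\theta]$. Thus $C_\theta=C_t$ on this event.

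If $\theta<T$, then $\Delta P_\theta\le\gamma/m$. If $\theta=T$, then $N-\Delta N_{\cdot\wedge t}\preceq N'$ on $[0,T]$. In that case $\Lambda(N)\ge\Lambda(N')-K\delta_t$, and so $\Delta P_T\le K^2\delta_t+\zeta+\zeta'$.

Optional sampling gives $\Delta P_t\le\mathbb E[\Delta P_\theta+C_\theta-C_t\mid\mathcal F_t]$. Consequently, for a constant $K_1$ depending only on $K$ and $m$,

$$\Delta P_t\le K_1(\delta_t+R)\quad\text{a.s. on }B_t.$$

Set $h_t=(\bar m_SK_1+K)(\delta_t+R)$. By Fubini's theorem, almost surely and for almost every $t\le S$,

$$|\Delta g_t|\le h_t,\qquad\Delta q_t\le h_t\ \text{ on }B_t,\qquad\Delta q_t\ge-h_t\ \text{ on }B'_t.\tag{A.4}$$

Here $\Delta g=g(N)-g(N')$, and $B_t'$ is $B_t$ with the two solutions exchanged.

**Step 4: a pathwise Gronwall argument.** We have

$$d\Delta X=(\Delta g+\Delta q)\,dt+d\Delta L+d\Delta A^+-d\Delta A^-.$$

The pushes and the projections do not increase $|\Delta X|$. Applying (A.4) on the excursions of $|\Delta X|$ above $\rho$ gives

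$$|\Delta X_t|\le\rho+2\int_0^th\,du.\tag{A.5}$$

Split $[0,S)$ into $J$ intervals $[t_0,t_1)$ of length at most $\tau(S)$, on each of which the regime is constant. The random number $J$ does not depend on the solutions. By Lemma A.1(c), each interval is of one of two types.

*Both banks stay below $\alpha$.* Then no threshold acts, so $d\Delta N=\Delta g\,dt-d\Delta X$. By (A.5),

$$|\Delta N_t-\Delta N_{t_0}|\le2\rho+5\int_0^th\,du.\tag{A.6}$$

*The larger bank stays above $\alpha/2$.* Then $\Delta X_t\ge0$ implies $B_t$, and $\Delta X_t\le0$ implies $B'_t$. With $\operatorname{sgn}0=0$, (A.4) yields

$$\operatorname{sgn}(\Delta X)\,\Delta q\le2h-|\Delta q|.$$

Moreover, $dL$ is carried by $\{\Delta X<0\}$ and $dL'$ by $\{\Delta X>0\}$. Hence

$$d|\Delta X|\le3h\,dt-|\Delta q|\,dt-dL-dL'\le3h\,dt-|d\Delta N|.$$

Integrating from $t_0$ and using (A.5) gives (A.6) again.

Summing over the intervals gives $\delta_t\le J(2\rho+5\int_0^th\,du)$ for $t\le S$. Gronwall's lemma yields (4.1). ∎

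### A.3 Construction of the equilibrium

*Proof of Proposition 4.2.* We construct the price as an American option on scarcity. For a feasible adapted $N$ with bank $X$, set

$$Y_t=\pi_t-(2M+1)\min(X_t/\rho,1)\quad(t<T),\qquad Y_T=v(\Lambda(N)).$$

Let $\mathcal S(N)$ be the Snell envelope of $Y$. We use a standard fact [7]. The Snell envelope of a bounded càdlàg adapted process is the smallest càdlàg supermartingale above it. From any time $t$, the envelope is a martingale up to the first time it comes within $1/2$ of that process.

Thus $-M\le\mathcal S(N)\le\pi$, and $\mathcal S(N)_t=\pi_t$ whenever $X_t=0$ and $t<T$. Also $Y_t\le-M-1$ whenever $X_t\ge\rho$ and $t<T$. So the increasing part of $\mathcal S(N)$ does not charge $\{X_{t-}>\rho\}$.

It therefore suffices to solve, for $\lambda=1$ and $\varphi=0$, the system

$$P=\mathcal S(N),\qquad(N,L)\text{ given by Lemma A.2 with }e=\lambda q(P)+\varphi.\tag{A.7}$$

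We use the continuation method of Hu and Peng [15], here in the essential supremum norm. Take two solutions with the same $\lambda\in[0,1]$ and with bounded progressive $\varphi,\varphi'$. Fix $t$, and let $\theta=\inf\{s\ge t:P_s\le P'_s\}\wedge T$.

On $[t,\theta)$ we have $P'<\pi$, so $X'>0$ and $dL'=0$. Hence $N=N'-G+\psi$ on $[0,\theta]$, where

$$G_s=\int_t^{s\vee t}\lambda\,\Delta q\,du+L_{s\vee t}-L_t,\qquad\psi_s=\Delta N_{s\wedge t}-\int_t^{s\vee t}\Delta\varphi\,du.$$

Here $G$ is non-decreasing, and $\|\psi\|_\theta\le d_t:=\|\Delta N\|_t+T\|\Delta\varphi\|_\infty$.

Let $s\in[t,\theta)$. If there is a floor at time $s$, then $X_s>\rho$. Otherwise, Lemma A.3 applied to $N'-G$ gives $X_s\ge X'_s-Kd_t$. If $\theta=T$, then likewise $\Lambda(N)\ge\Lambda(N')-Kd_t$. So for a constant $K_\rho$,

$$Y_s\le P'_s+K_\rho d_t\ \text{ on }[t,\theta),\qquad P_\theta\le P'_\theta+K_\rho d_t.$$

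For any stopping time $\nu\ge t$, it follows that

$$\mathbb E[Y_\nu\mid\mathcal F_t]\le\mathbb E[Y_\nu\mathbf 1_{\{\nu<\theta\}}+P_\theta\mathbf 1_{\{\nu\ge\theta\}}\mid\mathcal F_t]\le P'_t+K_\rho d_t.$$

By symmetry, $|\Delta P_t|\le K_\rho d_t$. Lemma A.2 and Gronwall's lemma now give $\|\Delta P\|_\infty\le K_\rho'\|\Delta\varphi\|_\infty$, with $K'_\rho$ independent of $\lambda$.

For $\lambda=0$, system (A.7) is decoupled, so it is solvable for every $\varphi$. Suppose that this is true at some $\lambda$. Map a bounded càdlàg adapted process $\tilde P$ to the price that solves (A.7) with data $(\lambda,\varphi+(\lambda'-\lambda)q(\tilde P))$. This map is a contraction when $|\lambda'-\lambda|K'_\rho\bar m_T\le1/2$, and its fixed point solves (A.7) at $\lambda'$. Finitely many steps reach $\lambda=1$. ∎

*Proof of Proposition 4.3.*

**Step 1: the limit.** By (4.2), $P^j$ is Cauchy in $L^2(dt\otimes d\mathbb P)$. Pass to a subsequence along which $N^j$, $L^j$ and $X^j$ converge uniformly almost surely, and $P^j_t$ converges almost surely for all $t$ in a set $\mathcal T\ni T$ of full measure.

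The limits of $P^j_t$ form a bounded supermartingale indexed by $\mathcal T$. Let $P$ be its right-continuous regularization, with the same terminal value. After removing countably many times from $\mathcal T$, we have $P^j_t\to P_t$ almost surely for every $t\in\mathcal T$.

Then $P\le\pi$, and (2.2) holds. Uniform convergence shows that $X\ge0$ and that $dL$ is carried by $\{X=0\}$.

**Step 2: the price falls in expectation only at a zero bank.** Take $t\in\mathcal T$ and an integer $k>1/\alpha$. Set

$$F=\{X_t>1/k\},\qquad\theta=\inf\{s\ge t:X_s\le1/k\}\wedge T.$$

Choose stopping times $\theta_l\downarrow\theta$, each taking finitely many values in $\mathcal T$. On $F$ we have $X\ge1/k$ on $[t,\theta]$. By right-continuity, the events $F_l=F\cap\{\inf_{[t,\theta_l]}X=0\}$ satisfy $\mathbb P(F_l)\to0$.

On $F\setminus F_l$ we have $C^j_{\theta_l}=C^j_t$ for large $j$. Since $C^j_T$ is bounded in $L^2$,

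$$\mathbb E[\mathbf 1_F(P_t-P_{\theta_l})]=\lim_j\mathbb E[\mathbf 1_F(C^j_{\theta_l}-C^j_t)]\le\sqrt8M\,\mathbb P(F_l)^{1/2}.$$

Letting $l\to\infty$ gives $C_\theta=C_t$ on $F$. Countably many such intervals $(t,\theta]$ cover $\{s>0:X_{s-}>0\}$. This proves (E2).

**Step 3: the backstop is used only at its cost.** Fix $k$, and put $H^j=L^j\wedge k$ and $H=L\wedge k$, with $H=0$ at negative times. Let $H^{(r)}_t=r^{-1}\int_{t-r}^tH_u\,du$.

Since $\int(\pi-P^j)\,dH^j=0$, applying (A.2) to $\pi$ and to $P^j$ gives

$$\mathbb E\int_0^T(\pi-P^j)\,dH^{(r)}\le8M\big(\mathbb E\|H^j-H^{(r)}\|_T^2\big)^{1/2}.$$

The measure $dH^{(r)}$ has a bounded density, so we may let $j\to\infty$. A second use of (A.2) gives

$$0\le\mathbb E\int_0^T(\pi-P)\,dH\le16M\big(\mathbb E\|H-H^{(r)}\|_T^2\big)^{1/2}.$$

Let $r\downarrow0$ and then $k\to\infty$. We obtain $P=\pi$ for $dL$-almost every time, which completes (E1). ∎

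### A.4 Overshooting produces two equilibria

*Proof of Proposition 4.4.* Assume that no deterministic economy has two equilibria. Fix a regime path, and let $n\preceq n'$ with $n'$ feasible on $[0,t]$.

Suppose first that $n'-n=\int_0^\cdot z_u\,du$, where $z$ is a positive step function. If $n$ is not feasible on $[0,t]$, there is $t_1\in(0,t]$ such that $n$ is feasible on $[0,t_1]$ and $\Gamma_{t_1-}(n)=0$. Consider the economy

$$\xi=n'_{\cdot\wedge t_1},\qquad q_u(p)=z_up,\qquad\pi=\mathbf 1_{[0,t_1)},\qquad v=0,$$

with $z=1$ after $t_1$. Take the two prices $P=\pi$ and $P'\equiv0$, and let $L,L'$ be given by Lemma A.2.

On $[0,t_1]$, the resulting emission paths are $n$ and $n'$, and the backstop is not used. Afterwards both prices equal $\pi$, so (E1) holds. The only fall of $P$ is at $t_1$, where $X_{t_1-}=0$. Both pairs are therefore equilibria, a contradiction. Hence $n$ is feasible.

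Next let $t=T<\infty$, and suppose that $\Lambda(n)<\Lambda(n')$. Take $\xi=n'$, $q_u(p)=z_up$ and $\pi\equiv1$. Choose a non-increasing Lipschitz $v$ with values in $[0,1]$, such that $v(\Lambda(n))=1$ and $v(\Lambda(n'))=0$. Then $P\equiv1$ and $P'\equiv0$, with $L=L'=0$, are both equilibria. This is again a contradiction.

Finally, every continuous non-decreasing $n'-n$ is a uniform limit of functions of the form considered. Since $\Gamma$ and $\Lambda$ are continuous, the rule does not overshoot. ∎

### A.5 The optimal rule

*Proof of Theorem 2.2(a).* The solution of (2.3) is non-increasing and 1-Lipschitz in $n_T$. With a floor in every regime, all paths are feasible. So an anchored rule does not overshoot.

Since $X\ge\alpha$, an equilibrium price is a martingale. By (2.3), its terminal value is $D'(Q)+Z$. Hence equilibria correspond exactly to the allocations that satisfy

$$q_t^{-1}(e_t)=\mathbb E[D'(Q)+Z\mid\mathcal F_t],\qquad\bar v(y)=D'(Q).$$

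These are the first-order conditions for $W-\mathbb E[ZQ]$. This functional is continuous and strongly concave on the Hilbert space of allocations. It has a unique maximizer $(e',y')$, which does not depend on $x$, $g$ or the thresholds.

Let $(e,y)$ be any other allocation. By the Cauchy–Schwarz inequality,

$$c\,(\Delta Q)^2\le\frac1{\kappa_1}\int_0^T(\Delta e)^2dt+\frac{(\Delta y)^2}{\kappa_2}.$$

Strong concavity at the maximizer then gives

$$W(e,y)-W(e',y')\le\mathbb E\Big[Z\,\Delta Q-\frac{b+c}2(\Delta Q)^2\Big]\le\frac{\mathbb EZ^2}{2(b+c)}.\qquad∎$$

*Proof of Theorem 2.2(b).* We first note that the bank can be steered. Let $\hat X$ be a continuous path that stays in the band and starts at the projected initial bank. Picard iteration solves

$$n_t=\hat X_0-\hat X_t+\int_0^tg_u(n)\,du,\tag{A.8}$$

and then $\Gamma(n)=\hat X$. In particular, feasible paths exist.

Let $n$ be feasible for some regime path, and set $y=\Lambda(n)$. Let $P$ be a deterministic price satisfying (E2) for the bank $\Gamma(n)$, with $P_T=\bar v(y)$. For $z\in\mathbb R$, define the deterministic economy $E_z$ by

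$$q(p)=\kappa_1p,\qquad\xi_t=n_t+\kappa_1\int_0^t(P_u+z)\,du,\qquad v=\bar v+z.$$

In $E_z$, the price $P+z$ is an equilibrium, and its emissions $(n,y)$ do not depend on $z$. Let $r(z)$ be its loss. We claim that

$$\text{regret}\ \ge\ \tfrac12\big(r(\sigma)+r(-\sigma)\big)\ \ge\ r(0)+\frac{\sigma^2}{2(b+c)}.\tag{A.9}$$

This is clear if $\sigma=0$, so consider the quadratic case. As a function of emissions, welfare in $E_z$ equals welfare in $E_0$, plus $zQ$, plus a constant.

Start from the optimum of $E_0$, whose total emissions we call $Q^*$. Raise the emission rate by $\kappa_1ck$ and final emissions by $\kappa_2ck$. Then $Q$ rises by $k$, and welfare in $E_0$ falls by $(b+c)k^2/2$. Choosing $k=z/(b+c)$ gives

$$r(z)\ge r(0)+z(Q^*-n_T-y)+\frac{z^2}{2(b+c)}.$$

Averaging over $z=\pm\sigma$ proves (A.9). A constant price $P$ is always admissible, so the lower bound follows.

If the bound is attained, then $r(0)=0$ for every choice above. The first-order conditions for $W$ in $E_0$ then require that $P$ be constant on $[0,T)$ and that (2.3) hold.

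Suppose that some regime has no floor. Keep that regime constant, and use (A.8) to find a feasible $n$ with $\Gamma_{T/2}(n)=0$. Then $P=\bar v(y)+\mathbf 1_{[0,T/2)}$ is admissible and not constant, a contradiction. So every regime has a floor and every path is feasible. Hence (2.3) holds for all paths, and the rule is anchored. The converse is part (a). ∎

### A.6 Proofs of the corollaries

In each case, Picard iteration, Lemma A.1(a) and Gronwall's lemma show that the bank is a well-defined Lipschitz function of $n$ on finite horizons. We write $\Delta X=\Gamma(n)-\Gamma(n')$. By Theorem 2.1, equilibrium is unique whenever $n\preceq n'$ implies $\Delta X\ge0$. By Lemma A.3 and Theorem 2.1, in a rule without a floor, a single pair $n\preceq n'$ with $n'$ feasible and $\Delta X_t<0$ for some $t<T$ gives multiplicity.

*Proof of Corollary 3.1.* Let $k$ be the Lipschitz constant of $f$. Suppose that $n\preceq n'$ and $\Delta X_t<0$. Let $r$ be the last time before $t$ at which $\Delta X\ge0$. On $(r,t]$ the pushes can only raise $\Delta X$. So $|\Delta X_s|\le k\int_r^s|\Delta X_u|\,du$ there, which contradicts Gronwall's lemma.

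If $f$ is non-increasing, then the drift also moves $\Delta X$ towards $0$. The same last-time argument gives $|\Delta X_t|\le2\|n-n'\|_t$ for all paths. Thus Assumption 2.1 holds for $T=\infty$ as well. ∎

*Proof of Corollary 3.2.* Let $G=n'-n$ be non-decreasing. Then

$$d\Delta X_t=-k_t\,\Delta X_{t-h}\,dt+dG_t,\qquad0\le k_t\le k.$$

The function $U_t=e^{t/h}\Delta X_t$ satisfies

$$dU_t=\Big(\int_0^t\big(h^{-1}-e\,k_t\mathbf 1_{\{u\le t-h\}}\big)\,dU_u\Big)dt+e^{t/h}dG_t.$$

If $kh\le1/e$, the kernel is non-negative. The Neumann series then gives $dU\ge0$, so $\Delta X\ge0$.

Now let $kh>1/e$. By (A.8), choose a feasible $n'$ whose bank is constant from time $t_0-h$ on, at an interior point of the given interval. Let $G$ increase at a small constant rate on $[t_0,t_0+h]$ and be constant elsewhere.

Then $\Delta X>0$ on $(t_0,t_0+h]$. Afterwards, on any fixed horizon, it solves $\dot z(t)=-kz(t-h)$. For $kh>1/e$, every solution of this equation has arbitrarily large zeros [11, Chapter 2]. At the first zero after $t_0$ the derivative is negative, so $\Delta X$ becomes negative. ∎

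*Proof of Corollary 3.3.* Choose a feasible $n'$ whose bank lies in $(833,1096)$ at times $1$ and $2$. Let $n$ save a small amount $z$ during the first year. Then

$$\Delta X_1=z,\qquad\Delta X_2=z-\tfrac13z=\tfrac23z,\qquad\Delta X_3=z-z-\tfrac13\cdot\tfrac23z=-\tfrac29z<0.$$

This gives multiplicity.

For the modified rule, let $V$ be the bank net of pending intake. Between year-ends, $dV$ is the exogenous supply minus $dn$. At a year-end, $V$ is replaced by $V-I(V)$, which is a non-decreasing function of $V$. Hence $n\preceq n'$ implies $\Delta V\ge0$. Since $I$ is non-decreasing, pending intake under $n$ is at least that under $n'$. Therefore $\Delta X\ge0$. ∎

## References

1. R. Aïd, F. Cannerozzi, G. Ferrari. A stationary mean-field model for carbon Market Stability Reserve. arXiv:2610.33132, 2026.
2. R. Carmona, F. Delarue. Singular FBSDEs and scalar conservation laws driven by diffusion processes. *Probab. Theory Related Fields* 157, 2013.
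3. R. Carmona, F. Delarue, G.-E. Espinosa, N. Touzi. Singular forward-backward stochastic differential equations and emissions derivatives. *Ann. Appl. Probab.* 23, 2013.
4. J.-F. Chassagneux, H. Chotai, D. Crisan. Modelling multi-period carbon markets using singular forward backward SDEs. arXiv:2008.09044.
5. A. Deaton, G. Laroque. On the behaviour of commodity prices. *Rev. Econ. Stud.* 59, 1992.
6. Directive (EU) 2023/959, amending Directive 2003/87/EC and Decision (EU) 2015/1814.
7. N. El Karoui. Les aspects probabilistes du contrôle stochastique. *Lecture Notes in Math.* 876, Springer, 1981.
8. R. Gerlagh, R. Heijmans. Regulating stock externalities. CESifo Working Paper 7383, 2018.
9. R. Gerlagh, R. Heijmans, K. E. Rosendahl. An endogenous emissions cap produces a green paradox. *Economic Policy* 36, 2021.
10. R. Gerlagh, R. Wan. Optimal stabilization in an emission permits market. CESifo Working Paper 6950, 2018.
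11. I. Győri, G. Ladas. *Oscillation Theory of Delay Differential Equations*. Oxford University Press, 1991.
12. R. Heijmans. Adjustable emissions caps and the price of pollution. *J. Environ. Econ. Manag.* 118, 2023.
13. T. Holden. Existence and uniqueness of solutions to dynamic models with occasionally binding constraints. *Rev. Econ. Stat.* 105, 2023.
14. K. Hu, Z. Ren, N. Touzi. On path-dependent multidimensional forward-backward SDEs. arXiv:2201.05016.
15. Y. Hu, S. Peng. Solution of forward-backward stochastic differential equations. *Probab. Theory Related Fields* 103, 1995.
16. S. Kollenberg, L. Taschini. Emissions trading systems with cap adjustments. *J. Environ. Econ. Manag.* 80, 2016.
17. Ł. Kruk, J. Lehoczky, K. Ramanan, S. Shreve. An explicit formula for the Skorokhod map on $[0,a]$. *Ann. Probab.* 35, 2007.
18. G. Perino, M. Willner. Procrastinating reform: the impact of the market stability reserve on the EU ETS. *J. Environ. Econ. Manag.* 80, 2016.
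19. W. Pizer, B. Prest. Prices versus quantities with policy updating. *J. Assoc. Environ. Resour. Econ.* 7, 2020.
20. M. Roberts, M. Spence. Effluent charges and licenses under uncertainty. *J. Public Econ.* 5, 1976.
21. S. Schennach. The economics of pollution permit banking in the context of Title IV of the 1990 Clean Air Act Amendments. *J. Environ. Econ. Manag.* 40, 2000.
22. M. Weitzman. Prices vs. quantities. *Rev. Econ. Stud.* 41, 1974.
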